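\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of Borcea's quadratic variance conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borcea's quadratic conjecture states that the distance from any zero of a complex polynomial to the nearest critical point is at most the standard deviation of the zeros. It was recently proved by Zhang and by Bouthat and Fallat, in both cases with a computer verification covering thousands of degrees. We give a short proof that uses no machine computation and also determines the cases of equality. We integrate the derivative from the prescribed zero to one of two explicit points. The variance of the zeros bounds this integral from above, and an elementary inequality for products of linear factors, valid in every degree, bounds it from below. The two bounds are compatible only when the zeros form a regular polygon.
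\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Sendov's conjecture dates from 1958. It says that if the zeros of a polynomial of degree $n\ge2$ lie in the closed unit disk, then no zero is at distance more than one from the set of critical points. Brown and Xiang~\cite{BX99} proved it for $n\le8$, and Tao~\cite{Tao22} for all sufficiently large $n$. Mazur~\cite{Maz26} settled all degrees in August 2026 with computer assistance, and Tao~\cite{Tao26} reorganized that proof around a few identities for the reciprocals of the critical points. The computation has since been removed from this argument; see Borrego-Morell~\cite{BM26} and the references there.

Borcea conjectured that the radius of the disk can be replaced by an average distance. If $p$ has zeros $z_1,\dots,z_n$, listed with multiplicity, and $b$ is their centroid, put
\[
 \sigma_2(p):=\bigg(\frac1n\sum_{i=1}^n|z_i-b|^2\bigg)^{1/2}.
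\]
Khavinson, Pereira, Putinar, Saff, and Shimorin~\cite{KPPSS} studied Borcea's conjectures and obtained the bound $\sigma_2(p)$ when $p$ has at most three distinct zeros. Two proofs for general $p$ appeared in October 2026. Zhang~\cite{Zha26b} argues analytically for $n>100\,000$, and Bouthat and Fallat~\cite{BF26} for $n\ge2048$. Both treat the remaining degrees $n\ge4$ by a certified subdivision of a parameter space, which in~\cite{BF26} has more than $178\,000$ regions. We know of no earlier proof that avoids such a verification. The purpose of this paper is to give one, which yields the cases of equality at no extra cost.

\begin{theorem}\label{thm:main}
If $a$ is a zero of a complex polynomial $p$ of degree $n\ge2$, then
\[
 \min_{p'(\zeta)=0}|a-\zeta|\le\sigma_2(p).
\]
Equality holds if and only if $p(z)=c\bigl((z-b)^n-w\bigr)$ for some $b,c,w\in\C$ with $c\ne0$.
\end{theorem}

Since $\sigma_2(p)^2\le1-|b|^2$ when the zeros lie in the closed unit disk, the theorem contains Sendov's conjecture and its refinement by Phelps and Rodriguez~\cite{PR72}.

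\subsection{The choice of endpoint and the plan of the proof}
Let $m:=n-1$, let $\zeta_1,\dots,\zeta_m$ be the critical points, and write $\E$ for the average over $1\le j\le m$. Scale so that $\sigma_2(p)=1$, and suppose that the numbers $q_j:=(a-\zeta_j)^{-1}$ all lie in the closed unit disk. Put $\mu:=\E(q)$ and $s:=\E|q|^2$. As in~\cite{Maz26,Tao26}, integrating $p'$ from $a$ to $a-\lambda$ leads to the quantity
\begin{equation}\label{eq:I}
 I(y):=n\int_0^1\prod_{j=1}^m(1-ty_j)\dd t,
\end{equation}
evaluated at $y_j=\lambda q_j$.

The main identities of~\cite{BF26,Zha26b} integrate from $a$ to the centroid, and the resulting estimates depend on three parameters besides the degree. We take instead $\lambda=\overline\mu/s$ if $s<m/n$, and $\lambda=\overline\mu$ otherwise. The mean $r$ of the $y_j$ then lies in $[0,1]$, and it is the only parameter left. The whole proof is summarized by the following table, in which $\eps:=1-r$.
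\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 \text{range}&\text{constraint on }y&\text{upper bound}&\text{lower bound}\\ \hline
 s<m/n&\E|y|^2\le r&|I(y)|<1&\re I(y)\ge1\\
 s\ge m/n&\max_j|y_j|^2\le r&|I(y)|\le e^{\eps/2}&\re I(y)\ge1+\eps/2+\eps^2/4
\end{array}
\]
The first row is impossible, and the second forces $\eps=0$.

The closest precedent for this choice is Zhang's proof of Schmeisser's conjecture~\cite{Zha26c}, which concerns zeros in a disk. He integrates to a point $a-\overline\mu/\widehat s$ with $\widehat s\ge\max\{1,s\}$, and compares the integrand with $(1-rt)^m$ by means of the quadratic $\beta(t)=1-2rt+rt^2$, as we shall. His comparison is completed by computer for $4\le n\le6000$. Our additions are the division at $s=m/n$, two bounds for the error by constant multiples of $\beta(t)^{m/2}-(1-rt)^m$, and an estimate for the integral of this difference that is uniform in the degree. Other borrowed ideas are credited where they are used.

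\subsection{Organization and prerequisites}
Section~\ref{sec:upper} proves the upper bounds in the table. Section~\ref{sec:products} contains the two error bounds, and Section~\ref{sec:lower} deduces the lower bounds and the theorem. Apart from calculus and the standard inequalities between means, we use only the Schwarz--Pick lemma and Schur's inequality for eigenvalues.

\section{Normalization and two upper bounds}\label{sec:upper}

This section extracts all the information that we need from the polynomial. Suppose that $\sigma_2(p)>0$. After an affine change of variable and division by the leading coefficient, we have
\begin{equation}\label{eq:normal}
 p(z)=\prod_{i=1}^n(z-z_i),\qquad \sum_iz_i=0,\qquad \sum_i|z_i|^2=n,\qquad z_1=a.
\end{equation}
For the rest of the section we assume \eqref{eq:normal} and
\begin{equation}\label{eq:far}
 |a-\zeta_j|\ge1\qquad(1\le j\le m).
\end{equation}
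With $q_j$, $\mu$, and $s$ as in the introduction, $0<|q_j|\le1$, $0<s\le1$, and $|\mu|^2\le s$.

We start with Schoenberg's inequality~\cite{Sch86}, due to Pereira~\cite{Per03} and Malamud~\cite{Mal05}. Their matrix argument is short enough to recall.

\begin{lemma}\label{lem:critical}
We have $\E(\zeta)=0$ and $\kappa:=\E|\zeta|^2\le(n-2)/m<1$.
\end{lemma}
\begin{proof}
Let $Z:=\operatorname{diag}(z_1,\dots,z_n)$ and $v:=n^{-1/2}(1,\dots,1)^T$. Write $Z$ in an orthonormal basis that begins with $v$, and delete the first row and column to obtain a matrix $M$. By Cramer's rule,
\[
 \frac{\det(z-M)}{p(z)}=v^*(z-Z)^{-1}v=\frac{p'(z)}{np(z)},
\]
so the eigenvalues of $M$ are the $\zeta_j$. By \eqref{eq:normal}, the deleted row and column have norms $\|Z^*v\|=\|Zv\|=1$, and their common entry is $v^*Zv=0$. Hence $\operatorname{tr}M=0$ and $\operatorname{tr}(M^*M)=n-2$. Schur's inequality $\sum_j|\zeta_j|^2\le\operatorname{tr}(M^*M)$ finishes the proof.
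\end{proof}

The next lemma bounds the integral \eqref{eq:I} for an arbitrary endpoint. For endpoints between $a$ and the centroid, it appears in~\cite[Section~5.5]{BF26}.

\begin{lemma}\label{lem:endpoint}
For every $\lambda\in\C$,
\begin{equation}\label{eq:endpoint}
 m\,|I(\lambda q)|^{2/m}\le s\bigl(n+n|a-\lambda|^2-|\lambda|^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We have $n\prod_j(1-t\lambda q_j)=p'(a-t\lambda)\prod_jq_j$. Since $p(a)=0$, integration gives
\[
 I(\lambda q)=\prod_{j=1}^mq_j\cdot\prod_{i=2}^n(a-\lambda-z_i).
\]
Now $\sum_j|q_j|^2=ms$, and $\sum_{i\ge2}|a-\lambda-z_i|^2=n+n|a-\lambda|^2-|\lambda|^2$ by \eqref{eq:normal}. Apply the AM--GM inequality to each of the two products.
\end{proof}

It remains to show that our two endpoints are close to the centroid. For small $s$ we use a form of the moment inequality in~\cite[Lemma~2.2]{BF26} and~\cite[Lemma~3.1]{Zha26b}.

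\begin{lemma}\label{lem:small}
Suppose that $s<m/n$, and put $\lambda:=\overline\mu/s$, $r:=|\mu|^2/s$, and $y:=\lambda q$. Then
\[
 \E(y)=\E|y|^2=r\in[0,1]\qquad\text{and}\qquad|I(y)|<1.
\]
\end{lemma}
\begin{proof}
The first assertion follows from the definitions. Since $|q_j|\le1$, every $u\in\C$ satisfies $|1-uq_j|\le|a-\zeta_j-u|$. Square and average, using $\E(\zeta)=0$, to get
\[
 1-r+s|u-\lambda|^2\le\kappa+|u-a|^2.
\]
Put $\delta:=1-s>1/n$ and choose $u:=\lambda+(a-\lambda)/\delta$, so that $u-a=s(a-\lambda)/\delta$. The inequality becomes $s|a-\lambda|^2/\delta\le\kappa-1+r$. As $\kappa<1$, we obtain $s|a-\lambda|^2<\delta r$. Since $s|\lambda|^2=r$, \eqref{eq:endpoint} gives
\[
 m\,|I(y)|^{2/m}<ns+n\delta r-r=m-(n\delta-1)(1-r)\le m.\qedhere
\]
\end{proof}

For large $s$, none of the $q_j$ can be close to zero. We combine this with an identity used in the proof of~\cite[Proposition~5.1]{BF26}.

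\begin{lemma}\label{lem:large}
Suppose that $s\ge m/n$, and put $\lambda:=\overline\mu$, $r:=|\mu|^2$, and $y:=\lambda q$. Then
\[
 \E(y)=r\in[0,1],\qquad\max_j|y_j|^2\le r,\qquad\text{and}\qquad|I(y)|\le e^{(1-r)/2}.
\]
\end{lemma}
\begin{proof}
Only the last assertion needs proof. Put $\delta:=1-s\le1/n$. The nonnegative numbers $1-|q_j|^2$ have sum $m\delta\le m/n$, so $|q_j|^2\ge1/n$ for every $j$. Since $\E(1/q)=a$,
\[
 |a-\overline\mu|=\bigg|\E\bigg(\frac{1-|q|^2}{q}\bigg)\bigg|\le\delta\sqrt n.
\]
Also $s\delta=s(1-s)\le m/n^2$, because $s\ge m/n\ge1/2$. Therefore $ns|a-\lambda|^2\le n^2s\delta^2\le m\delta$, and \eqref{eq:endpoint} gives
\[
 m\,|I(y)|^{2/m}\le s(n-r)+m\delta=m+s(1-r)\le m\,e^{(1-r)/m}.\qedhere
\]
\end{proof}

\section{Centered product estimates}\label{sec:products}

We now leave the polynomial aside and study the integrand of \eqref{eq:I}. Let $y_1,\dots,y_m$ be any complex numbers whose mean $r$ lies in $(0,1)$. Put $\eps:=1-r$ and
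\begin{equation}\label{eq:FD}
 F(t):=\prod_j(1-ty_j),\qquad D(t):=1-rt,\qquad\beta(t):=D(t)^2+r\eps t^2=\eps+r(1-t)^2.
\end{equation}
Both $D$ and $\beta$ are positive on $[0,1]$. We bound $F-D^m$ by the same function under each of the two constraints on $y$; only the constant changes.

\subsection{The mean square estimate}
The first estimate uses the centered interpolation of Zhang~\cite[Lemma~5.1]{Zha26a}; see also~\cite[Lemma~3.3]{BF26}. The change is that we multiply the derivative by the mean square of the factors instead of by their mean. The resulting majorant is an exact derivative.

\begin{lemma}\label{lem:meansquare}
If $m\ge2$ and $\E|y|^2\le r$, then $|F-D^m|\le\sqrt e\,(\beta^{m/2}-D^m)$ on $[0,1]$.
\end{lemma}
\begin{proof}
Fix $t$ and put $u_j:=t(r-y_j)/D$. Then $\E(u)=0$ and $w:=\E|u|^2\le r\eps t^2/D^2$, so $D^2(1+w)\le\beta$. For $0\le\theta\le1$, let
\[
 G(\theta):=\prod_j(1+\theta u_j),\qquad G_j(\theta):=\prod_{\ell\ne j}(1+\theta u_\ell),\qquad P(\theta):=\E|1+\theta u|^2=1+\theta^2w.
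\]
Thus $G(0)=1$ and $F=D^mG(1)$. We have $G'=\sum_ju_jG_j$ and $\sum_ju_j(1+\theta u_j)G_j=G\sum_ju_j=0$. Subtracting the second identity from $P$ times the first gives
\[
 PG'=\theta\sum_ju_j(\theta w-u_j)G_j.
\]
The AM--GM and Cauchy--Schwarz inequalities give, respectively,
\[
 |G_j|\le\Big(\frac{mP}{m-1}\Big)^{\frac{m-1}2}\le\sqrt e\,P^{\frac{m-1}2},\qquad
 \sum_j|u_j|\,|\theta w-u_j|\le m\sqrt{w(\theta^2w^2+w)}=mw\sqrt P.
\]
Hence $|G'|\le\sqrt e\,m\theta wP^{m/2-1}=\sqrt e\,(P^{m/2})'$, and so $|G(1)-1|\le\sqrt e\,\bigl((1+w)^{m/2}-1\bigr)$. Multiply by $D^m$.
\end{proof}

\subsection{The pointwise estimate}
When each $y_j$ is bounded, the factor $\sqrt e$ can be removed. We represent the logarithmic derivative of $F$ by a bounded holomorphic function. This is a classical device associated with Laguerre, Walsh, and Dieudonn\'e; see~\cite{RS02} for background.

\begin{lemma}\label{lem:pointwise}
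If $\max_j|y_j|^2\le r$, then $|F-D^m|\le\beta^{m/2}-D^m$ on $[0,1]$.
\end{lemma}
\begin{proof}
Put $\rho:=\sqrt r$. For complex $t$ with $|t|<1/\rho$, the map $z\mapsto z/(1-tz)$ sends the disk $|z|\le\rho$ bijectively onto a closed disk, which is convex. Hence
\[
 H(t):=-\frac{F'(t)}{mF(t)}=\E\Big(\frac y{1-ty}\Big)=\frac{\varphi(t)}{1-t\varphi(t)}\qquad\text{with }|\varphi(t)|\le\rho.
\]
The function $\varphi=H/(1+tH)$ is holomorphic and $\varphi(0)=r$. The Schwarz--Pick lemma, applied to $f(z):=\varphi(z/\rho)/\rho$ on the unit disk, states that $|f(z)-\rho|\le|z|\,|1-\rho f(z)|$. For $0\le t\le1$, this reads
\[
 |\varphi-r|\le rt\,|1-\varphi|.
\]
Together with the identity $\eps(1-t\varphi)=(1-\varphi)D+(1-t)(\varphi-r)$, it yields
\[
 r\eps t\,|1-t\varphi|\ge\bigl(D-rt(1-t)\bigr)|\varphi-r|=\beta\,|\varphi-r|.
\]
Since $F$ has no zero on $[0,1]$, we may write $F/D^m=e^L$ there, with $L$ smooth and $L(0)=0$. Then
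\[
 |L'|=m\,\Big|\frac{\varphi}{1-t\varphi}-\frac rD\Big|=\frac{m\,|\varphi-r|}{D\,|1-t\varphi|}\le\frac{mr\eps t}{D\beta}=\Big(\log\frac{\beta^{m/2}}{D^m}\Big)'.
\]
Thus $e^{|L|}\le\beta^{m/2}/D^m$, and the lemma follows from $|e^L-1|\le e^{|L|}-1$.
\end{proof}

\section{The lower bounds in every degree}\label{sec:lower}

We now integrate the estimates of Section~\ref{sec:products}. The main term and the error involve only $r$ and $m$, and one comparison between them serves for both lower bounds.

\subsection{Comparison of two integrals}
Keep the notation \eqref{eq:FD} and define
\[
 A:=1+\eps+\dots+\eps^{m-1},\qquad B:=m\int_0^1(\eps+r\tau^2)^{m/2-1}\dd\tau.
\]
Then
\begin{equation}\label{eq:AB}
 n\int_0^1D^m\dd t=1+\eps A,\qquad n\int_0^1\beta^{m/2}\dd t=1+\eps B.
\end{equation}
The first formula is a direct integration. For the second, put $\tau=1-t$ and note that the derivative of $\tau(\eps+r\tau^2)^{m/2}$ is $n(\eps+r\tau^2)^{m/2}-m\eps(\eps+r\tau^2)^{m/2-1}$. A recurrence of this kind is also used in~\cite{Zha26c}.

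\begin{lemma}\label{lem:AB}
If $m\ge4$ and $0<r<1$, then $B\le\bigl(\frac32+\frac\eps{10}\bigr)A$.
\end{lemma}
\begin{proof}
Put $k:=m/2\ge2$ and
\[
 g(\tau):=(\eps+r\tau^2)^{k-1},\qquad Q:=m\int_0^1\tau g(\tau)\dd\tau=\frac{1-\eps^k}r,\qquad\eta:=\eps^{k/2}\le\eps,
\]
so that $A=(1+\eta^2)Q$. Since $g$ is a convex function of $\tau^2$, the quotient $\psi(\tau):=(g(\tau)-g(0))/\tau^2$ is nondecreasing on $(0,1]$. Therefore
\[
 \int_0^1\Big(1-\frac{4\tau}3\Big)\bigl(g(\tau)-g(0)\bigr)\dd\tau\le\psi\Big(\frac34\Big)\int_0^1\Big(1-\frac{4\tau}3\Big)\tau^2\dd\tau=0.
\]
After multiplication by $m$, this says that $B\le\frac43Q+\frac23k\eps^{k-1}$. Next, Jensen's inequality and $(1+\eps)/2\ge\sqrt\eps$ give
\[
 Q=\frac k{1-\eps}\int_\eps^1x^{k-1}\dd x\ge k\Big(\frac{1+\eps}2\Big)^{k-1}\ge k\,\frac{1+\eta}2\,\eps^{k/2-1}=\frac{1+\eta}{2\eta}\,k\eps^{k-1}.
\]
Combining the two estimates, we find
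\[
 \frac BA\le\frac{4(1+2\eta)}{3(1+\eta)(1+\eta^2)}\le\frac32+\frac\eta{10}\le\frac32+\frac\eps{10}.
\]
The middle inequality holds because
\[
 3(15+\eta)(1+\eta)(1+\eta^2)-40(1+2\eta)=5(1-4\eta)^2+8\eta(1-2\eta)^2+16\eta^3+3\eta^4.\qedhere
\]
\end{proof}

\subsection{The integral inequality}
We can now prove the last column of the table in the introduction. Products of at most three factors are not covered by Lemma~\ref{lem:AB}, and we expand them directly.

\begin{proposition}\label{prop:lower}
Let $m\ge1$ and $n=m+1$. Let $y_1,\dots,y_m\in\C$ have mean $r\in[0,1]$, and put $\eps:=1-r$.
\begin{enumerate}
\item If $\E|y|^2\le r$, then $\re I(y)\ge1$.
\item If $\max_j|y_j|^2\le r$, then $\re I(y)\ge1+\eps/2+\eps^2/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Either hypothesis gives $\E|y-r|^2\le r\eps$. If $m=1$ or $r\in\{0,1\}$, then every $y_j$ equals $r$, so $I(y)=1+\eps+\dots+\eps^m$ and both conclusions hold. Assume from now on that $m\ge2$ and $0<r<1$.

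\smallskip\noindent\emph{Case 1: $m\ge4$.}
Let $C:=\sqrt e$ in (1) and $C:=1$ in (2). Lemmas~\ref{lem:meansquare} and~\ref{lem:pointwise} give $\re F\ge D^m-C(\beta^{m/2}-D^m)$. By \eqref{eq:AB} and Lemma~\ref{lem:AB},
\[
 \re I(y)\ge1+\eps A-C\eps(B-A)\ge1+\eps A\Big(1-C\Big(\frac12+\frac\eps{10}\Big)\Big).
\]
Since $\sqrt e<\frac53$ and $\frac12+\frac\eps{10}\le\frac35$, this proves (1). For (2), we use $A\ge1+\eps$ to obtain
\[
 \re I(y)\ge1+\eps(1+\eps)\Big(\frac12-\frac\eps{10}\Big)\ge1+\frac\eps2+\frac{3\eps^2}{10}.
\]

\smallskip\noindent\emph{Case 2: $m\in\{2,3\}$.}
The numbers $x_j:=1-y_j$ satisfy $\E(x)=\eps$ and $\E|x|^2\le\eps$. Let $S_\ell$ be their $\ell$th elementary symmetric polynomial divided by $\binom m\ell$, and set $S_3:=0$ if $m=2$. Expand $F(t)=\prod_j(1-t+tx_j)$ and use $n\int_0^1t^\ell(1-t)^{m-\ell}\dd t=\binom m\ell^{-1}$. This gives
\[
 I(y)=1+\eps+S_2+S_3,\qquad S_2=\frac{m\eps^2-\E(x^2)}{m-1}=\eps^2-\frac{\E\bigl((y-r)^2\bigr)}{m-1}.
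\]
Moreover, $|S_3|\le\eps^{3/2}\le(\eps+\eps^2)/2$ by AM--GM. Since $\re S_2\ge\eps^2-\eps/(m-1)$, we get $\re I(y)\ge1+\eps^2$ for $m=2$ and $\re I(y)\ge1+\eps^2/2$ for $m=3$. This proves (1).

In (2), the real numbers $\xi_j:=\re y_j-r$ have mean zero and are at most $\sqrt r-r\le\eps/2$. Hence
\[
 \frac{m\eps^2}4+m\,\E(\xi^2)=\sum_j\Big(\frac\eps2-\xi_j\Big)^2\le\bigg(\sum_j\Big(\frac\eps2-\xi_j\Big)\bigg)^2=\frac{m^2\eps^2}4.
\]
It follows that $\re\E\bigl((y-r)^2\bigr)\le\E(\xi^2)\le(m-1)\eps^2/4$, so $\re S_2\ge3\eps^2/4$. Therefore
\[
 \re I(y)\ge1+\eps+\frac{3\eps^2}4-\frac{\eps+\eps^2}2=1+\frac\eps2+\frac{\eps^2}4.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
It only remains to compare the upper and lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p(z)=c((z-b)^n-w)$, then $b$ is both the centroid and the only critical point, and every zero is at distance $|w|^{1/n}=\sigma_2(p)$ from it. Equality therefore holds for these polynomials, which include all those with $\sigma_2(p)=0$. It now suffices to show that $p$ has this form whenever $\sigma_2(p)>0$ and $\min_j|a-\zeta_j|\ge\sigma_2(p)$. We may thus assume \eqref{eq:normal} and \eqref{eq:far}.

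If $s<m/n$, then Lemma~\ref{lem:small} contradicts Proposition~\ref{prop:lower}(1). Hence $s\ge m/n$. With $\eps=1-|\mu|^2$, Lemma~\ref{lem:large} and Proposition~\ref{prop:lower}(2) give
\[
 1+\frac\eps2+\frac{\eps^2}4\le e^{\eps/2}.
\]
Since $e^x<1+x+x^2$ for $0<x\le1$, we must have $\eps=0$. The points $q_j$ of the closed unit disk then have a mean of modulus one, so they coincide. The $\zeta_j$ coincide as well, and they vanish by Lemma~\ref{lem:critical}. Thus $p'(z)=nz^{n-1}$ and $p(z)=z^n-a^n$, as required.
\end{proof}

\begin{thebibliography}{KPPSS}

\bibitem[BM26]{BM26}
J.~A. Borrego-Morell, \emph{An elementary proof of Sendov's conjecture via the polar--origin inequalities}, arXiv:2611.37234 (2026).

\bibitem[BF26]{BF26}
L.~Bouthat and S.~Fallat, \emph{A proof of Borcea's quadratic variance conjecture}, arXiv:2610.12499 (2026).

\bibitem[BX99]{BX99}
J.~E. Brown and G.~Xiang, \emph{Proof of the Sendov conjecture for polynomials of degree at most eight}, J. Math. Anal. Appl. \textbf{232} (1999), 272--292.

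\bibitem[KPPSS]{KPPSS}
D.~Khavinson, R.~Pereira, M.~Putinar, E.~B. Saff, and S.~Shimorin, \emph{Borcea's variance conjectures on the critical points of polynomials}, in Notions of Positivity and the Geometry of Polynomials, Birkh\"auser, 2011; arXiv:1010.5167.

\bibitem[Mal05]{Mal05}
S.~M. Malamud, \emph{Inverse spectral problem for normal matrices and the Gauss--Lucas theorem}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4043--4064.

\bibitem[Maz26]{Maz26}
L.~Mazur, \emph{A computer-assisted proof of Sendov's conjecture}, ProofAtlas preprint, August 5, 2026.

\bibitem[Per03]{Per03}
R.~Pereira, \emph{Differentiators and the geometry of polynomials}, J. Math. Anal. Appl. \textbf{285} (2003), 336--348.

\bibitem[PR72]{PR72}
D.~Phelps and R.~S. Rodriguez, \emph{Some properties of extremal polynomials for the Ilieff conjecture}, Kodai Math. Sem. Rep. \textbf{24} (1972), 172--175.

\bibitem[RS02]{RS02}
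Q.~I. Rahman and G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem[Sch86]{Sch86}
I.~J. Schoenberg, \emph{A conjectured analogue of Rolle's theorem for polynomials with real or complex coefficients}, Amer. Math. Monthly \textbf{93} (1986), 8--13.

\bibitem[Tao22]{Tao22}
T.~Tao, \emph{Sendov's conjecture for sufficiently-high-degree polynomials}, Acta Math. \textbf{229} (2022), 347--392.

\bibitem[Tao26]{Tao26}
T.~Tao, \emph{A digestion of the proof of Sendov's conjecture}, What's New (blog), August 12, 2026.

\bibitem[Zha26a]{Zha26a}
T.~Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality}, arXiv:2609.19126 (2026).

\bibitem[Zha26b]{Zha26b}
T.~Zhang, \emph{Borcea's $2$-variance conjecture}, arXiv:2610.02035 (2026).

\bibitem[Zha26c]{Zha26c}
T.~Zhang, \emph{A proof of Schmeisser's conjecture}, arXiv:2611.19084 (2026).

\end{thebibliography}
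\end{document}
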